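\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\triangleright}

\title[A Short Proof of the Quantum Borel--Weil Theorem]{A Short Proof of the Borel--Weil Theorem for the Quantum Grassmannians}
\author{Claude}
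\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Borel--Weil theorem of Carotenuto, Mrozinski, and \'O Buachalla for the quantum Grassmannians. The Heckenberger--Kolb $(0,1)$-forms are realised as a subspace of the quantum coordinate algebra. The antipode axiom then forces the holomorphic structure of every line bundle to be, up to a scalar, the action of a single Chevalley generator. No quantum principal bundle, auxiliary calculus, $R$-matrix, or quantum root vector is needed. The proof covers all irreducible quantum flag manifolds and both complex structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical Borel--Weil theorem finds the irreducible representations of a compact Lie group among the holomorphic sections of line bundles over its flag manifolds. One way to prove it has two steps. The Cauchy--Riemann equations are first rewritten as invariance under a nilpotent Lie algebra, and the invariants are then read off from the Peter--Weyl decomposition. For quantum groups the second step has long been understood, see for example \cite{APW,GZ,NYM,PW}. The first step only makes sense once holomorphicity has been defined through a differential calculus, and this is where the difficulty lies.

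In this differential form the theorem was studied for the Podle\'s sphere in \cite{Maj,KLvS}, and for quantum projective space in \cite{KM}. Carotenuto, Mrozinski, and \'O Buachalla \cite{CMO} proved it for all quantum Grassmannians $\OO_q(\Gr_{n,m})$, equipped with the calculi of Heckenberger and Kolb \cite{HK}. They build a calculus on $\OO_q(SU_n)$ from its coquasitriangular structure, restrict it to a circle bundle, and obtain the holomorphic structures from a principal connection. Carotenuto, D\'iaz Garc\'ia, and \'O Buachalla \cite{CDO} simplified the argument and extended it to all irreducible quantum flag manifolds. Their proof, the closest to ours, uses a quantum principal bundle built from a calculus on the circle bundle constructed in \cite{HKdR}. \'O Buachalla and Somberg \cite{OS} treated the full quantum flag manifolds of type $A$, by means of a calculus on $\OO_q(SU_n)$ defined by Lusztig's root vectors. Most recently, Tanisaki \cite{Tan} used root vectors to construct a differential graded algebra over $\OO_q(G)$, and identified Dolbeault cohomology with the derived induction of \cite{APW}. This gives the stronger Bott--Borel--Weil theorem, which we do not address.

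Each of the last four works extends the calculus from the flag manifold to a larger algebra. We show that for the Borel--Weil theorem no extension is necessary. Write $A$ for the quantum coordinate algebra and $B \subseteq A$ for the quantum Grassmannian. The proof consists of two observations.
\begin{enumerate}
\item The bimodule $\Omega^{(0,1)}$, whatever its rank, embeds in $A$, in such a way that $\adel$ becomes the action of the generator $E_m$.
\item A covariant $B$-linear map from a line bundle $\EE_k$ to $A$ is a multiple of the inclusion.
\end{enumerate}
By the first, the holomorphic structure of $\EE_k$ can be viewed as a map $\EE_k \to A$. By the second, this map is the action of $E_mK_m^{-1}$. So the holomorphic sections are the highest weight vectors, for positive and negative $k$ alike.

Besides textbook representation theory, we use Takeuchi's equivalence and the Heckenberger--Kolb classification, the latter only because it is the definition of the calculi. Both are also among the preliminaries of \cite{CMO}. We do not need a generating set for $B$, the decomposition of $\EE_k$ into simple comodules, or the absence of zero divisors in $A$. Liouville's theorem and the uniqueness of covariant connections, which are inputs in \cite{CMO}, come out of the argument.

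Several ingredients have precedents. For the Podle\'s sphere, where $\Omega^{(0,1)}$ is itself a line bundle, the first observation is familiar \cite{Maj,KLvS}; see \cite{BO} for the non-standard spheres. The final highest weight argument is that of the algebraic Borel--Weil theorem \cite{GZ}. It is used in \cite[Theorem 6.5]{OS}, and for $k=0$ in \cite[\textsection 4]{CDO}, where it is credited to E.~Wagner. The partition of unity in Lemma \ref{lem:rigid} is the standard one for homogeneous bundles \cite{BM}, and appears in \cite{CMO} as a principal $\ell$-map. Existence and uniqueness of the holomorphic structures are due to \cite{DKOSS}. What we add is the use of the two observations above to compute these structures directly.

Section 2 fixes notation and states the background results. In Section 3 we realise the calculi inside $A$. In Section 4 we compute the covariant connections of the line bundles and deduce the main theorem of \cite{CMO}.

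\begin{thm}[Borel--Weil]\label{thm:main}
Let $H^0_{\adel}(\EE_k)$ be the kernel of the covariant holomorphic structure
$$
\adel_{\EE_k}:\EE_k \to \Omega^{(0,1)} \otimes_{\OO_q(\Gr_{n,m})} \EE_k.
$$
Then, for every integer $k>0$,
\begin{align*}
H^0_{\adel}(\EE_k) = V_{k\varpi_{n-m}}, & & H^0_{\adel}(\EE_{-k}) = 0,
\end{align*}
where $V_{k\varpi_{n-m}}$ is the simple $\OO_q(SU_n)$-comodule of the partition with $n-m$ parts equal to $k$.
\end{thm}

The version for the opposite complex structure, and the description of the twisted homogeneous coordinate ring, are recorded at the end of Section 4.

\section{Preliminaries on Quantum Flag Manifolds and Differential Calculi}

This section contains only definitions and standard facts, for which we refer to \cite{Jan,KS} and \cite[\textsection 2]{HKdR}. As it costs nothing, we allow any complex simple Lie algebra $\mathfrak{g}$. The parameter $q \in \bC^{\times}$ is not a root of unity. This covers every $q>0$ other than the classical value $q=1$.

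\subsection{Quantum Groups}

Let $\alpha_i$ and $\varpi_i$ be the simple roots and fundamental weights of $\mathfrak{g}$. The Hopf algebra $U := U_q(\mathfrak{g})$ has the usual generators $E_i,F_i,K_i^{\pm 1}$, with $K_i$ grouplike and
\begin{align*}
\Delta(E_i) = E_i \otimes K_i + 1 \otimes E_i, & & \Delta(F_i) = F_i \otimes 1 + K_i^{-1} \otimes F_i.
\end{align*}
Recall that $E_i$ and $F_j$ commute for $i \neq j$. A vector has \emph{weight} $\lambda$ if each $K_i$ acts on it by $q^{(\alpha_i,\lambda)}$. For $\lambda$ dominant integral, $V(\lambda)$ is the simple module of highest weight $\lambda$.

The Hopf algebra $A := \OO_q(G) \subseteq U^*$ is spanned by the matrix coefficients $c_{f,v}(X) := f(Xv)$ of these modules. The action $X \tr c_{f,v} := c_{f,Xv}$ of $U$ on $A$ satisfies
\begin{align}\label{eqn:action}
X \tr (aa') = (X_{(1)} \tr a)(X_{(2)} \tr a'), & & \Delta(X \tr a) = a_{(1)} \otimes (X \tr a_{(2)}).
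\end{align}
In the \emph{Peter--Weyl decomposition}
\begin{align}\label{eqn:PW}
A \simeq \bigoplus_{\lambda} V(\lambda)^* \otimes V(\lambda),
\end{align}
$U$ acts on the second factors, while the first factors are simple left $A$-comodules.

\subsection{Quantum Flag Manifolds and Line Bundles}

Fix a simple root $\alpha_m$ with coefficient $1$ in the highest root, and consider the Hopf subalgebra
$$
L := U_q(\mathfrak{l}_m) = \langle K_i^{\pm 1}, E_j, F_j \mid \text{all } i, \text{ and } j \neq m \rangle \subseteq U.
$$
Every $V(\lambda)$, and hence $A$, is a direct sum of finite-dimensional simple $L$-modules. In such a sum, a non-zero weight vector killed by all $F_j$, for $j \neq m$, generates a simple $L$-module, which is determined up to isomorphism by this lowest weight. The same holds for the $E_j$ and highest weights.

For $k \in \bZ$, let $\chi_k$ be the character of $L$ which kills $E_j$ and $F_j$ and sends $K_i$ to $q^{k(\alpha_i,\varpi_m)}$. The \emph{line bundles} and the \emph{irreducible quantum flag manifold} are
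\begin{align*}
\EE_k := \{a \in A \mid Y \tr a = \chi_k(Y)a \text{ for all } Y \in L\}, & & B := \EE_0.
\end{align*}
By \eqref{eqn:action}, each $\EE_k$ is a left $A$-subcomodule of $A$, we have $\EE_k\EE_l \subseteq \EE_{k+l}$, and $L$ acts on $A$ by $B$-bimodule maps.

Let $Z^+_k$, respectively $Z^-_k$, be the space of elements of $A$ of weight $k\varpi_m$ killed by every $E_i$, respectively by every $F_i$. The vectors of $V(\lambda)$ killed by every $E_i$ form a line of weight $\lambda$. So \eqref{eqn:PW} gives
\begin{align}\label{eqn:Z}
Z^+_k \simeq V(k\varpi_m)^* \ \text{ for } k \geq 0, & & Z^+_k = 0 \ \text{ for } k<0.
\end{align}
Likewise $Z^-_k$ is a simple comodule for $k \leq 0$ and is zero for $k>0$. Note that $Z^{\pm}_0 = \bC 1$.

\subsection{The Quantum Grassmannians}\label{subsection:Grass}

For $\mathfrak{g} = \mathfrak{sl}_n$ every $m = 1, \dots, n-1$ is allowed, and $B = \OO_q(\Gr_{n,m})$. Let us match our notation with that of \cite{CMO}. There the generators $u^i_j$ of $\OO_q(SU_n)$ are the matrix coefficients of the module with basis $e_1, \dots, e_n$ and
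\begin{align*}
E_ie_j = \delta_{ij}e_{i+1}, & & F_ie_j = \delta_{i+1,j}e_i, & & K_ie_j = q^{\delta_{i+1,j} - \delta_{ij}}e_j.
\end{align*}
Quantum minors are the matrix coefficients of its quantum exterior powers. The minors $\overline{z}_J$ on the last $n-m$ columns belong to $e_{m+1} \wedge \cdots \wedge e_n$, a highest weight vector of weight $\varpi_m$, so they span $Z^+_1$. Similarly the minors $z_I$ on the first $m$ columns span $Z^-_{-1}$. The line bundles of \cite{CMO} are normalised by $\deg(\overline{z}_J) = 1$ and $\deg(z_I) = -1$, and so are the $\EE_k$ above.

The comodule $V_{k\varpi_{n-m}}$ is the non-zero left subcomodule of $A$ spanned by the standard monomials $\overline{z}_{J_1} \cdots \overline{z}_{J_k}$, see \cite{NYM}. The comodule $V_{k\varpi_m}$ is defined in the same way from the $z_I$.

\subsection{Takeuchi's Equivalence}

A \emph{relative Hopf module} is a left $B$-module and left $A$-comodule $\F$ with $\Delta_L(bf) = \Delta(b)\Delta_L(f)$. Put $\Phi(\F) := \F/B^+\F$, where $B^+ := B \cap \ker(\e)$. The image $H$ of $A$ in $L^*$ is a cosemisimple Hopf algebra, and $A$ is faithfully flat over $B = A^{\mathrm{co}(H)}$ \cite{MS}. By \cite[Theorem 1]{Tak}, $\Phi$ is therefore an equivalence from relative Hopf modules to left $H$-comodules, with inverse $A \,\square_H -$.

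For a finite-dimensional $L$-submodule $W \subseteq A$, we have $A \,\square_H W^* = \Hom_L(W,A)$, where $B$ acts and $A$ coacts on the values of a homomorphism. We need only the following special case of the equivalence.

\begin{thm}[Takeuchi]\label{thm:Tak}
If $W$ is a simple $L$-submodule of $A$, then $\Hom_L(W,A)$ is a simple relative Hopf module, and its image under $\Phi$ is isomorphic to $W^*$.
\end{thm}

\subsection{The Heckenberger--Kolb Calculi and Holomorphic Structures}

A (first-order) \emph{calculus} over $B$ is a $B$-bimodule $\Gamma$ with a derivation $\exd:B \to \Gamma$ whose image generates $\Gamma$ as a left module. It is \emph{covariant} if $b\,\exd b' \mapsto b_{(1)}b'_{(1)} \otimes b_{(2)}\exd b'_{(2)}$ defines a coaction, which makes $\Gamma$ a relative Hopf module. A covariant calculus is \emph{finite-dimensional} if $\Phi(\Gamma)$ is. It is \emph{irreducible} if it is non-zero and has no proper non-zero covariant sub-bimodule.

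\begin{thm}[{\cite[\textsection 7]{HK}}]\label{thm:HK}
Up to isomorphism, $B$ has precisely two finite-dimensional irreducible covariant calculi.
\end{thm}

These are, by definition, the \emph{Heckenberger--Kolb calculi} $(\Omega^{(0,1)},\adel)$ and $(\Omega^{(1,0)},\del)$.

A \emph{covariant connection} on $\EE_k$, with respect to a covariant calculus $\Gamma$, is a left $A$-comodule map $\nabla:\EE_k \to \Gamma \otimes_B \EE_k$ such that
\begin{align*}
\nabla(be) = \exd b \otimes e + b\nabla(e), & & \text{for } b \in B, \ e \in \EE_k.
\end{align*}
The \emph{holomorphic structure} $\adel_{\EE_k}$ is the flat covariant connection with respect to $\Omega^{(0,1)}$ \cite[Theorem 4.5]{DKOSS}, and $\del_{\EE_k}$ is its counterpart for $\Omega^{(1,0)}$. Their kernels are $H^0_{\adel}(\EE_k)$ and $H^0_{\del}(\EE_k)$. Since we will determine all covariant connections, flatness plays no role below.

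\section{A One-Generator Presentation of the Heckenberger--Kolb Calculi}

In this section we realise each of the two calculi as a subspace of $A$. The differentials will be the restrictions to $B$ of the operators $D_{\pm}:A \to A$ given by
\begin{align*}
D_+(a) := E_mK_m^{-1} \tr a, & & D_-(a) := F_m \tr a.
\end{align*}
The operator $D_{\pm}$ shifts weights by $\pm\alpha_m$, and is a left $A$-comodule map by \eqref{eqn:action}.

\begin{lem}\label{lem:D}
For all $b \in B$, $a \in A$, and $k \in \bZ$, we have
\begin{enumerate}
\item $D_{\pm}(ba) = D_{\pm}(b)a + bD_{\pm}(a)$,
\item $\EE_k \cap \ker(D_{\pm}) = Z^{\pm}_k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both $X = E_mK_m^{-1}$ and $X = F_m$ satisfy $\Delta(X) = X \otimes 1 + K_m^{-1} \otimes X$, and $K_m$ acts trivially on $B$.

(2) An element of $\EE_k$ has weight $k\varpi_m$ and is killed by $E_j$ for $j \neq m$. Hence it lies in $Z^+_k$ if and only if $D_+$ kills it. It remains to see that $Z^+_k \subseteq \EE_k$. For $j \neq m$, an element of $Z^+_k$ is a highest weight vector of weight zero in a finite-dimensional module over the quantum $\mathfrak{sl}_2$ generated by $E_j,F_j,K_j^{\pm 1}$. So $F_j$ kills it, as required. For $D_-$, exchange the roles of $E$ and $F$.
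\end{proof}

Now consider the subspaces
\begin{align*}
\Gamma_+ &:= \{a \in A \text{ of weight } \alpha_m \mid F_j \tr a = 0 \text{ for all } j \neq m\},\\
\Gamma_- &:= \{a \in A \text{ of weight } -\alpha_m \mid E_j \tr a = 0 \text{ for all } j \neq m\}.
\end{align*}
They are $B$-sub-bimodules and left subcomodules of $A$, because $L$ acts by bimodule and comodule maps.

\begin{prop}\label{prop:calculus}
The pairs $(\Gamma_+,D_+|_B)$ and $(\Gamma_-,D_-|_B)$ are the two Heckenberger--Kolb calculi.
\end{prop}
\begin{proof}
For $b \in B$ and $j \neq m$ we have $F_j \tr D_+(b) = F_jE_m \tr b = E_mF_j \tr b = 0$. Thus $D_+(B) \subseteq \Gamma_+$, and likewise $D_-(B) \subseteq \Gamma_-$. By Lemma \ref{lem:D}, the map $D_{\pm}|_B$ is a derivation with kernel $\bC 1$. As $B \neq \bC 1$, it is non-zero.

Choose a non-zero $w \in \Gamma_+$. It generates a simple $L$-module $W_+$ of lowest weight $\alpha_m$. So does every other non-zero element of $\Gamma_+$, which is therefore the image of $w$ under a unique $L$-module map $W_+ \to A$. Hence
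\begin{align*}
\Hom_L(W_+,A) \to \Gamma_+, & & \theta \mapsto \theta(w),
\end{align*}
is an isomorphism of relative Hopf modules. In the same way $\Gamma_- \simeq \Hom_L(W_-,A)$, with $W_-$ simple of highest weight $-\alpha_m$.

By Theorem \ref{thm:Tak}, the relative Hopf module $\Gamma_{\pm}$ is simple and $\Phi(\Gamma_{\pm}) \simeq W_{\pm}^*$. In particular, $\Gamma_{\pm}$ equals its non-zero subobject $BD_{\pm}(B)$. It is thus a covariant calculus, finite-dimensional and irreducible. The weights of $W_{\pm}$ lie in $\pm\alpha_m + \sum_{j \neq m}\bZ\alpha_j$, so $W_+ \not\simeq W_-$, and the two calculi are not isomorphic. They are therefore the two calculi of Theorem \ref{thm:HK}.
\end{proof}

The name $\Omega^{(0,1)}$ is conventionally given to the calculus having $E_m$ as a tangent vector \cite[\textsection 4.3]{CDO}. Since $\e(D_+(b)) = b(E_m)$ for $b \in B$, this means that
\begin{align*}
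(\Omega^{(0,1)},\adel) = (\Gamma_+,D_+|_B), & & (\Omega^{(1,0)},\del) = (\Gamma_-,D_-|_B).
\end{align*}
We treat both calculi below, so only the labelling of the results depends on this convention.

\begin{remark}
Classically, the embedding $\Omega^{(0,1)} \subseteq A$ pulls a form back to $G$ and evaluates it on the left-invariant vector field $E_m$. Nothing is lost, because the translates of $E_m$ under the Levi subgroup span the anti-holomorphic tangent space.
\end{remark}

\section{The Borel--Weil Theorem for the Quantum Grassmannians}

In this section we show that $D_{\pm}$ also gives the covariant connection of each line bundle, and read off the holomorphic sections.

\subsection{Covariant Connections on Line Bundles}

We start with a lemma in which no calculus appears.

\begin{lem}\label{lem:rigid}
Let $k \in \bZ$.
\begin{enumerate}
\item For any right $B$-submodule $N \subseteq A$, the multiplication map $\mu:N \otimes_B \EE_k \to A$ is injective.
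\item Any left $B$-module, left $A$-comodule map $\phi:\EE_k \to A$ is a scalar multiple of the inclusion.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\EE_k \supseteq Z_k^+ + Z_k^- \neq 0$, some $V(\lambda)$ contains a vector $v \neq 0$ on which $L$ acts by $\chi_k$. Let $f \in V(\lambda)^*$ satisfy $f(v) = 1$ and vanish on an $L$-stable complement of $\bC v$. Then $f(Yv') = \chi_k(Y)f(v')$ for all $Y \in L$ and $v' \in V(\lambda)$. Choose dual bases $\{v_i\}$ and $\{f_i\}$ of $V(\lambda)$ and $V(\lambda)^*$, and put
\begin{align*}
x := c_{f,v}, & & x_i := c_{f_i,v}, & & y_i := S(c_{f,v_i}).
\end{align*}
Clearly $x,x_i \in \EE_k$. Moreover $y_i \in \EE_{-k}$, since for $X \in U$ and $Y \in L$,
$$
(Y \tr y_i)(X) = y_i(XY) = f\big(S(Y)S(X)v_i\big) = \chi_{-k}(Y)\,y_i(X).
$$
Now $\sum_i y_i \otimes x_i = S(x_{(1)}) \otimes x_{(2)}$, so that $\sum_i y_ix_i = \e(x)1 = 1$. Every $e \in \EE_k$ can therefore be written as
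\begin{align}\label{eqn:unity}
e = \sum_i (ey_i)x_i, & & \text{with } ey_i \in B.
\end{align}

(1) By \eqref{eqn:unity}, any $t \in N \otimes_B \EE_k$ satisfies $t = \sum_i \mu(t)y_i \otimes x_i$.

(2) Put $a := \phi(x)$. As $\phi$ is a comodule map, $x_{(1)} \otimes \phi(x_{(2)}) = a_{(1)} \otimes a_{(2)}$. Hence \eqref{eqn:unity} gives
\[
\phi(e) = \sum_i ey_i\,\phi(x_i) = e\,S(x_{(1)})\phi(x_{(2)}) = e\,S(a_{(1)})a_{(2)} = \e(a)\,e. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:connection}
For every $k \in \bZ$ and each sign, there is exactly one covariant connection $\nabla:\EE_k \to \Gamma_{\pm} \otimes_B \EE_k$. It satisfies
\begin{align*}
\mu \circ \nabla = D_{\pm}|_{\EE_k}, & & \ker(\nabla) = Z^{\pm}_k.
\end{align*}
\end{prop}
\begin{proof}
Let $\nabla$ be a covariant connection, and consider the comodule map
$$
\phi := \mu \circ \nabla - D_{\pm}:\EE_k \to A.
$$
The Leibniz rule for $\nabla$ reads $\mu\nabla(be) = D_{\pm}(b)e + b\,\mu\nabla(e)$. Comparing with Lemma \ref{lem:D}(1), we see that $\phi$ is left $B$-linear. By Lemma \ref{lem:rigid}(2) it is a multiple of the inclusion, so its values have weight $k\varpi_m$. But the values of both $\mu \circ \nabla$ and $D_{\pm}$ on $\EE_k$ have weight $k\varpi_m \pm \alpha_m$. Hence $\phi = 0$. Since $\mu$ is injective, $\nabla$ is unique, and its kernel is $\EE_k \cap \ker(D_{\pm}) = Z_k^{\pm}$.

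For existence, let $e \in \EE_k$ and take $x_i,y_i$ as above. Both $D_+(e)$ and $y_i$ are killed by $F_j$ for $j \neq m$, and their product has weight $\alpha_m$. So $D_+(e)y_i \in \Gamma_+$, and likewise $D_-(e)y_i \in \Gamma_-$. Thus $D_{\pm}(e) = \sum_i (D_{\pm}(e)y_i)x_i$ lies in the image of $\mu$, and $\mu^{-1} \circ D_{\pm}$ is a covariant connection by Lemma \ref{lem:D}(1).
\end{proof}

\subsection{The Borel--Weil Theorem}

The next statement contains Theorem \ref{thm:main}, together with its extension to all irreducible quantum flag manifolds \cite{CDO}. The case $k=0$ is Liouville's theorem.

\begin{thm}\label{thm:BW}
Over any irreducible quantum flag manifold,
\begin{align*}
H^0_{\adel}(\EE_k) = Z^+_k \simeq V(k\varpi_m)^* \ \text{ for } k \geq 0, & & H^0_{\adel}(\EE_k) = 0 \ \text{ for } k<0.
\end{align*}
For $\OO_q(\Gr_{n,m})$ and $k>0$, we have $H^0_{\adel}(\EE_k) = V_{k\varpi_{n-m}}$.
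\end{thm}
\begin{proof}
By Proposition \ref{prop:calculus}, the map $\adel_{\EE_k}$ is a covariant connection with respect to $\Gamma_+$. By Proposition \ref{prop:connection} its kernel is $Z^+_k$, which is given by \eqref{eqn:Z}.

For the Grassmannians, each minor $\overline{z}_J$ lies in $Z^+_1$, so by \eqref{eqn:action} a product of $k$ of them lies in $Z^+_k$. Thus $V_{k\varpi_{n-m}}$ is a non-zero subcomodule of the simple comodule $Z^+_k$, and the two are equal.
\end{proof}

\subsection{The Opposite Complex Structure}

Taking the other sign gives the companion result.

\begin{thm}
For all $k \in \bZ$ we have $H^0_{\del}(\EE_k) = Z^-_k$. In particular, for $\OO_q(\Gr_{n,m})$ and $k>0$,
\begin{align*}
H^0_{\del}(\EE_k) = 0, & & H^0_{\del}(\EE_{-k}) = V_{k\varpi_m}.
\end{align*}
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:connection} to $\Gamma_-$. For the last identity, note that the products of $k$ minors $z_I$ lie in the simple comodule $Z^-_{-k}$.
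\end{proof}

\subsection{The Twisted Homogeneous Coordinate Ring}

We finish by recovering the description in \cite{CMO} of $S_q(\Gr_{n,m})$, the subalgebra of $\OO_q(SU_n)$ generated by the minors $\overline{z}_J$.

\begin{cor}
As subspaces of $\OO_q(SU_n)$,
$$
S_q(\Gr_{n,m}) = \bigoplus_{k \geq 0} H^0_{\adel}(\EE_k).
$$
\end{cor}
\begin{proof}
The proof of Theorem \ref{thm:BW} shows that $H^0_{\adel}(\EE_k)$ is the span of all products of $k$ minors $\overline{z}_J$.
\end{proof}

\end{document}
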